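\documentclass[hidelinks]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\shr}[2]{#1\langle #2\rangle}

\begin{document}

\title{A short proof of the additivity of the little cubes operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Dunn's additivity theorem for the little cubes operads by writing down, in each arity, a homotopy inverse of the canonical map $C_n\otimes C_m\to C_{n+m}$. The proof is self-contained and rests on two short lemmas. It uses neither the injectivity nor the properness of this map, and it makes no use of decomposable cubes. The same argument applies to any finite number of factors, and to little disks.
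\end{abstract}

\maketitle

\section{Introduction}

This note contains a short proof of \textit{Dunn additivity}. We write $C_n$ for the operad of little $n$-cubes and $\otimes$ for the Boardman--Vogt tensor product of topological operads \cite{BV}. A map of topological operads is a \textit{weak equivalence} if it is a weak homotopy equivalence in every arity, and $\simeq$ denotes the equivalence relation generated by such maps.

\begin{theorem}\label{add}
Let $n,m\geq 1$. The canonical operad map $\mu\colon C_n\otimes C_m\to C_{n+m}$ is a $\Sigma_j$-equivariant homotopy equivalence in every arity $j\geq 0$. In particular, $C_n\otimes C_m\simeq C_{n+m}$.
\end{theorem}

Dunn \cite{Dunn} proved that $C_1^{\otimes n}\simeq C_n$. Since $\otimes$ is not homotopy invariant, the case of general factors needs its own proof. One was given by Brinkmeier \cite{Brinkmeier}, and a much simpler one by Barata and Moerdijk \cite{BM}. Both show that $\mu$ is a homeomorphism onto its image, and then compare this image with $C_{n+m}$ by way of the operad of decomposable cubes. In \cite{BM} the first part consists of a normal form lemma, a proof of injectivity in three cases using common refinements of operations, and a proof of properness using a finite family of trees.

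We need none of these steps. Call a configuration of $(n+m)$-cubes \textit{aligned} if its cubes are arranged in rows and columns. The interchange relation says that such a configuration can be assembled either by columns or by rows, and it follows almost at once that it has a unique preimage under $\mu$ (Lemma \ref{lift}). Any configuration can be made aligned by shrinking its cubes suitably (Lemma \ref{sandwich}). Together these facts show that an operation of $C_n\otimes C_m$, once it has been shrunk enough, depends only on the position of the shrunken cubes. This defines the homotopy inverse and also shows that it is continuous. Remark \ref{history} describes what the argument owes to earlier work, in particular to \cite{BM} and to Szczesny \cite{Szczesny}.

\section{The proof of Theorem 1}

We index the inputs of operations by finite sets, so that no permutations appear in the formulas. A \textit{little $k$-cube} is a product of $k$ nonempty open subintervals of $(0,1)$, identified with the coordinatewise increasing affine map from $(0,1)^k$ onto it. The space $C_k(J)$ consists of the \textit{configurations} $z=(z_j)_{j\in J}$ of pairwise disjoint little $k$-cubes. A little $(n+m)$-cube is a product $u=u'\times u''$ of a little $n$-cube and a little $m$-cube.

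The operad $T=C_n\otimes C_m$ is generated by the operations of $C_n$ and $C_m$, whose images in $T$ we denote by the same letters, subject to the \textit{interchange relation}
\begin{equation}\label{interchange}
p\circ(q)_{a\in A}=q\circ(p)_{b\in B}\quad\text{in }T(A\times B),\qquad p\in C_n(A),\ q\in C_m(B).
\end{equation}
For $A=B=\emptyset$ this identifies the nullary operations of the two factors, and we denote both by $\ast$. Inserting $\ast$ into an input of $p$ or $q$ deletes the corresponding cube. The map $\mu$ is defined by
\[
\mu(p)=\big(p_a\times(0,1)^m\big)_{a\in A},\qquad \mu(q)=\big((0,1)^n\times q_b\big)_{b\in B},
\]
so that both sides of \eqref{interchange} are sent to $(p_a\times q_b)_{(a,b)\in A\times B}$.

A configuration $y\in C_{n+m}(J)$ is \textit{aligned} if any two of the cubes $y_j'$ are equal or disjoint, and any two of the cubes $y_j''$ are equal or disjoint.

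\begin{lemma}\label{lift}
An aligned configuration $y\in C_{n+m}(J)$ has exactly one preimage $[y]\in T(J)$ under $\mu$.
\end{lemma}

\begin{proof}
Let $p\in C_n(A)$ consist of the distinct cubes among the $y_j'$, and $q\in C_m(B)$ of the distinct cubes among the $y_j''$. This identifies $J$ with a subset of $A\times B$, in such a way that $y_{(a,b)}=p_a\times q_b$. Inserting $\ast$ into all inputs of \eqref{interchange} outside $J$ gives a preimage
\[
[y]:=p\circ(q^a)_{a\in A}=q\circ(p^b)_{b\in B}
\]
of $y$. Here $q^a$ consists of the $q_b$ with $(a,b)\in J$, and $p^b$ consists of the $p_a$ with $(a,b)\in J$.

Say that an operation is in \textit{column form} if it can be written as $\bar p\circ(\bar q^a)_a$, with $\bar p$ in $C_n$ and every $\bar q^a$ in $C_m$. Then $[y]$ is the only preimage of $y$ in column form. Indeed, we may omit each $\bar q^a$ that equals $\ast$, together with the cube $\bar p_a$. After this, $\bar p$ must consist of the distinct $y_j'$, and $\bar q^a$ of the $y_j''$ with $y_j'=\bar p_a$. By symmetry, $[y]$ is also the only preimage of $y$ in \textit{row form}, which is defined by exchanging $C_n$ and $C_m$.

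We now show that $c=[\mu(c)]$ whenever $\mu(c)$ is aligned, by induction on the number of generators in an expression for $c$. This is clear for $c=1$. Otherwise $c=r\circ(c_k)_k$, where $r$ is a generator, possibly nullary, and the $c_k$ have shorter expressions. Suppose that $r$ lies in $C_n$. Each $\mu(c_k)$ is aligned, because $r_k\times\mathrm{id}$ carries it onto a part of $\mu(c)$. By induction, each $c_k$ is in column form. Composing $r$ in $C_n$ with the outer operations of these forms shows that $c$ is in column form too. Hence $c=[\mu(c)]$. If $r$ lies in $C_m$, use row forms instead.
\end{proof}

In particular, a single cube $u$ has the unique preimage $[u]=u'\circ u''$. It depends continuously on $u$, and uniqueness gives $[u\circ v]=[u]\circ[v]$. This allows us to shrink operations of $T$. For $w,z\in C_{n+m}(J)$, write $w\leq z$ if $w_j\subseteq z_j$ for all $j$. For $c\in T(J)$ and $w\leq\mu(c)$, define the \textit{restriction}
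\[
c|_w=c\circ\big([\mu(c)_j^{-1}\circ w_j]\big)_{j\in J}\in T(J).
\]
It depends continuously on $(c,w)$, and satisfies
\begin{equation}\label{res}
\mu(c|_w)=w,\qquad c|_{\mu(c)}=c,\qquad (c|_w)|_v=c|_v\quad\text{for }v\leq w.
\end{equation}

Now fix $J\neq\emptyset$ and put $N=2|J|$. For $z\in C_{n+m}(J)$, let $\ell(z)$ be the length of the shortest edge of any cube of $z$. For $0<s\leq\ell(z)$, let $\shr{z}{s}\leq z$ be the configuration whose cubes have the same centres as those of $z$ and have all edges of length $s$.

\begin{lemma}\label{sandwich}
If $0<Ns\leq\ell(z)$, then there is an aligned configuration $y$ with $\shr{z}{s}\leq y\leq\shr{z}{Ns}$.
\end{lemma}

\begin{proof}
On each of the $n+m$ coordinate axes, the cubes of $\shr{z}{s}$ project to $|J|$ open intervals of length $s$. The components of their union are open intervals of length at most $|J|s=Ns/2$. Let $y_j$ be the product, over all axes, of the components containing the projections of $\shr{z}{s}_j$. Then $y_j$ contains $\shr{z}{s}_j$ and has edges of length at most $Ns/2$, so it lies in $\shr{z}{Ns}_j$. In particular the $y_j$ are pairwise disjoint. Any two components on the same axis are equal or disjoint, so $y$ is aligned.
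\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
The empty configuration is aligned, so $T(\emptyset)$ is a point by Lemma \ref{lift}. For $J\neq\emptyset$ we construct a homotopy inverse $\sigma\colon C_{n+m}(J)\to T(J)$. Given $z\in C_{n+m}(J)$, put $\eps=\eps(z)=\ell(z)/(2N^2)$, a continuous function of $z$. Say that $c\in T(J)$ \textit{covers} $z$ if $\shr{z}{N\eps}\leq\mu(c)$, and define
\[
\sigma(z)=c|_{\shr{z}{\eps}}\qquad\text{for any $c$ that covers $z$.}
\]

\textit{The choice of $c$ does not matter.} By Lemma \ref{sandwich} there is an aligned $y$ with $\shr{z}{\eps}\leq y\leq\shr{z}{N\eps}$. If $c$ covers $z$, then $c|_y$ is a preimage of $y$, so $c|_y=[y]$ by Lemma \ref{lift}. By \eqref{res} we get $c|_{\shr{z}{\eps}}=[y]|_{\shr{z}{\eps}}$, and the right-hand side does not involve $c$.

\textit{Such a $c$ exists, and $\sigma$ is continuous.} Lemma \ref{sandwich} with $s=2N\eps$ gives an aligned $Y\geq\shr{z}{2N\eps}$. The closures of the cubes of $\shr{z}{N\eps}$ lie in the corresponding open cubes of $Y$. Hence the single operation $[Y]$ covers every $x$ in a neighbourhood of $z$. On this neighbourhood $\sigma(x)=[Y]|_{\shr{x}{\eps(x)}}$, which is continuous in $x$.

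\textit{The map $\sigma$ is a homotopy inverse of $\mu$.} For $0\leq t\leq1$, let $h_t(z)=(1-t)\,\shr{z}{\eps}+tz$, obtained by expanding each cube of $\shr{z}{\eps}$ linearly to the corresponding cube of $z$. Then $h_t(z)\leq z$, and $h_t$ is a homotopy from $h_0=\mu\sigma$ to the identity of $C_{n+m}(J)$. Every $c\in T(J)$ covers $\mu(c)$, so $\sigma\mu(c)=c|_{h_0(\mu(c))}$. Therefore
\[
(c,t)\longmapsto c|_{h_t(\mu(c))}
\]
is a homotopy from $\sigma\mu$ to the identity of $T(J)$. Finally, $\sigma$ and both homotopies commute with permutations of $J$.
\end{proof}

\section{Concluding remarks}

We end with a comparison with the literature and two extensions of the argument.

\begin{remark}\label{history}
The proof is related to earlier work as follows.
\begin{enumerate}
\item[(a)] Shrinking cubes towards their centres is a feature of the proofs in \cite{Dunn,Brinkmeier,BM}, and inserting units into the interchange relation is the classical device of Eckmann and Hilton \cite{EH}. Barata and Moerdijk \cite{BM} also argue by induction, splitting off an outermost generator. The uniqueness in Lemma \ref{lift} is a special case of their injectivity result. The special case is much easier, since for an aligned configuration the column form and the row form can be written down in advance, and no two decompositions have to be refined against each other.

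\item[(b)] The idea that it suffices to control $\mu$ on a part of the tensor product appears in Szczesny's work on equivariant framed little disks \cite{Szczesny}. Building on the methods of \cite{BM}, he shows that the comparison map embeds a subcollection, the \textit{additive core}, and that both its source and its target are weakly equivalent to this core. In the proof above, the formula for $\sigma$ replaces these steps. As $\sigma$ is locally the restriction of one fixed operation, the topology of $T$ never has to be analysed: we only use that composition, $\mu$ and the maps from the two factors are continuous. The further fact that $\mu$ is an embedding, obtained in \cite{Brinkmeier,BM}, is not needed for Theorem \ref{add} and is not reproved here.

\item[(c)] Describing a configuration in a product by a configuration in each factor and a subset of $A\times B$ is familiar from work on configuration spaces of products \cite{BW,DHK}. The additivity theorems for cofibrant operads \cite{FV} and for $\infty$-operads \cite[Theorem 5.1.2.2]{Lurie} concern derived tensor products, and play no role here.
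\end{enumerate}
\end{remark}

\begin{remark}\label{multi}
The proof also shows that $C_{k_1}\otimes\cdots\otimes C_{k_d}\to C_{k_1+\cdots+k_d}$ is an equivariant homotopy equivalence in every arity. Call $y$ aligned if, for each $i$, any two projections of its cubes to $(0,1)^{k_i}$ are equal or disjoint. Let $p^i\in C_{k_i}(A_i)$ consist of the distinct projections, so that $J\subseteq A_1\times\cdots\times A_d$. Form the composite with $d$ layers, the $i$th consisting of copies of $p^i$, and insert $\ast$ into the inputs outside $J$. By interchange, the resulting operation $[y]$ is unchanged if the layers are reordered. For each ordering of the factors, $[y]$ is the only preimage of $y$ having one layer from each factor in that order: once the branches without inputs are deleted, the layers can be read off from $y$ one after another. In the inductive step of Lemma \ref{lift}, choose an ordering that begins with the factor containing $r$. The rest of the proof is unchanged.
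\end{remark}

\begin{remark}\label{disks}
Replace $C_n$ and $C_m$ by the little disks operads, and $C_{n+m}$ by the operad of disjoint families of products $u'\times u''$ of a little $n$-disk and a little $m$-disk. With diameters in place of edge lengths, only the proof of Lemma \ref{sandwich} has to be changed. Start with the list of projections of $\shr{z}{s}$ to $\mathbb{R}^n$. As long as two disks in the list overlap, replace them by the smallest disk containing both. This does not increase the sum of the diameters, so we end with disjoint disks of diameter at most $|J|s$. Do the same in $\mathbb{R}^m$, and let $y_j$ be the product of the two resulting disks that contain the projections of $\shr{z}{s}_j$. Thus $\mu$ is an equivariant homotopy equivalence in every arity for disks as well. The corresponding weak equivalence is a special case of the results of Szczesny \cite{Szczesny}, who points out that for disks the comparison map is not injective.
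\end{remark}

\begin{thebibliography}{DHK19}

\bibitem[BM25]{BM}
M.~Barata and I.~Moerdijk, \textit{On the additivity of the little cubes operads}, Homology Homotopy Appl. \textbf{27} (2025), no.~2, 171--179. arXiv:2205.12875.

\bibitem[BV73]{BV}
J.~M. Boardman and R.~M. Vogt, \textit{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Mathematics 347, Springer, 1973.

\bibitem[BW18]{BW}
P.~Boavida de Brito and M.~S. Weiss, \textit{The configuration category of a product}, Proc. Amer. Math. Soc. \textbf{146} (2018). arXiv:1701.06987.

\bibitem[Bri00]{Brinkmeier}
M.~Brinkmeier, \textit{On operads}, Ph.D. thesis, Universit\"at Osnabr\"uck, 2000.

\bibitem[Dun88]{Dunn}
G.~Dunn, \textit{Tensor product of operads and iterated loop spaces}, J. Pure Appl. Algebra \textbf{50} (1988), 237--258.

\bibitem[DHK19]{DHK}
W.~Dwyer, K.~Hess and B.~Knudsen, \textit{Configuration spaces of products}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2963--2985.

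\bibitem[EH62]{EH}
B.~Eckmann and P.~J. Hilton, \textit{Group-like structures in general categories I. Multiplications and comultiplications}, Math. Ann. \textbf{145} (1962), 227--255.

\bibitem[FV15]{FV}
Z.~Fiedorowicz and R.~M. Vogt, \textit{An additivity theorem for the interchange of $E_n$ structures}, Adv. Math. \textbf{273} (2015), 421--484.

\bibitem[Lur17]{Lurie}
J.~Lurie, \textit{Higher Algebra}, 2017. Available from the author's web page.

\bibitem[Szc24]{Szczesny}
B.~Szczesny, \textit{Equivariant framed little disk operads are additive}, preprint, 2024. arXiv:2410.20235.

\end{thebibliography}

\end{document}
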